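# Critical groups and reduced Laplacians for arbitrary spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval, Klivans and Martin proved that the critical group of a simplicial complex is the cokernel of the Laplacian reduced at a torsion-free spanning tree. Kim and Perkinson extended this to torsion-minimal spanning forests. We recover the critical group from every spanning forest, decide exactly when it is the cokernel, and classify the possible pairs (critical group, cokernel). For any one prime, some forest gives the correct primary part. For simplicial complexes, a single tree handles any two primes that are large compared with the dimension, provided the relevant Betti number vanishes. In contrast, we construct contractible simplicial complexes in which every spanning tree of codimension one has exponentially large torsion.

## 1. Introduction

Let $\Delta$ be a nonempty finite CW complex and let $i\ge0$. We use the augmented integral chain complex, with chains $C_j$, cycles $Z_j$, boundaries $B_j$ and reduced Betti numbers $\beta_j$. The Laplacian and the critical group are
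$$L=\partial_{i+1}\partial_{i+1}^{\mathsf t},\qquad K_i(\Delta)=Z_i/\operatorname{im}L .$$

A *spanning $i$-forest* $\Upsilon$ consists of the $(i-1)$-skeleton and a set of $i$-cells indexing a column basis of $\partial_i$ over $\mathbb Q$. It is a *spanning tree* if $\beta_{i-1}(\Delta)=0$. Let $\Theta$ be the set of remaining $i$-cells. The *reduced Laplacian* $L_\Upsilon$ is the principal submatrix of $L$ on $\Theta$.

### Previous results

Duval, Klivans and Martin [3, Theorem 3.4] proved that
$$K_i(\Delta)\cong\operatorname{coker}L_\Upsilon \tag{1}$$
when $\Delta$ is a pure simplicial complex, rationally acyclic below its top dimension, $i<\dim\Delta$, and $\tilde H_{i-1}(\Upsilon)=0$.

The strongest extension I know is due to Kim and Perkinson [8]. They prove (1) for any simplicial complex and any *torsion-minimal* forest, meaning one with $\tilde H_{i-1}(\Upsilon)=\tilde H_{i-1}(\Delta)$.

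Separately, [4] identifies the torsion of $K_i(\Delta)$ with the discriminant group of the cut lattice and computes its order.

An example of Reiner in [3] has no torsion-minimal $2$-tree. It has $\beta_2\ne0$, so it does not decide whether suitable trees always exist in the setting of [3, Theorem 3.4].

### New results

The two groups in (1) always have the same rank $\beta_i$ (see §2), so we compare their torsion subgroups
$$K=\operatorname{tor}K_i(\Delta),\qquad G_\Upsilon=\operatorname{tor}\operatorname{coker}L_\Upsilon .$$
The group
$$E_\Upsilon=\ker\big(\tilde H_{i-1}(\Upsilon)\to\tilde H_{i-1}(\Delta)\big)=B_{i-1}(\Delta)/B_{i-1}(\Upsilon)$$
is finite, and the sequence $0\to\tilde H_i(\Delta)\to H_i(\Delta,\Upsilon)\to E_\Upsilon\to0$ is exact. Hence
$$A_\Upsilon=\operatorname{tor}H_i(\Delta,\Upsilon)\,/\operatorname{tor}\tilde H_i(\Delta)$$
is a subgroup of $E_\Upsilon$. It equals $E_\Upsilon$ if $\beta_i=0$.

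**Theorem A.** *Let $\Upsilon$ be any spanning $i$-forest of $\Delta$.*

1. *Let the columns of the square matrix $P$ be a basis of the kernel of the map $\mathbb Z^\Theta\to\tilde H_{i-1}(\Upsilon)$, $\theta\mapsto[\partial_i\theta]$. Then $P^{-1}L_\Upsilon P^{-\mathsf t}$ is an integer matrix with cokernel $K_i(\Delta)$.*
2. *The group $G_\Upsilon$ has a canonical perfect symmetric pairing to $\mathbb Q/\mathbb Z$ and a canonical subgroup $I\subseteq I^\perp$ such that*
$$G_\Upsilon/I^\perp\cong A_\Upsilon,\qquad I^\perp/I\cong K .$$
*In particular $|G_\Upsilon|=|K|\,|A_\Upsilon|^2$.*
3. *The $p$-parts of $K$ and $G_\Upsilon$ are isomorphic if and only if $p\nmid|A_\Upsilon|$. Thus (1) holds if and only if $A_\Upsilon=0$.*

The theorems of [3] and [8] follow from the case $E_\Upsilon=0$, where one can take $P=\mathrm{Id}$. For $\beta_i=0$, the order formula in part 2 also follows from [2, 4].

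Theorem A follows quickly from lattice theory. Most of the work lies in the next three theorems, which describe how good a forest one can choose and how (1) can fail.

For a finite abelian group $G$, write $d_1(G),d_2(G),\dots$ for its invariant factors, largest first and padded with ones. Put $r_{p^k}(G)=\dim_{\mathbb F_p}p^{k-1}G/p^kG$.

**Theorem B.**

1. *For each prime $p$, some spanning $i$-forest has $p\nmid|E_\Upsilon|$. Moreover, for every $j$,*
$$d_j(K)=\gcd_\Upsilon d_j(G_\Upsilon).$$
2. *Suppose that $\Delta$ is simplicial and $\beta_i=0$. For any two primes $p,q\ge(i+2)/2$, some spanning $i$-forest has $|E_\Upsilon|$ prime to $pq$.*

For $i=2$, part 2 applies to every pair of primes. For any fixed pair of distinct primes it fails in high dimension.

**Theorem C.** *Let $\mathcal P$ be a finite set of at least two primes, and let $i$ be sufficiently large. For $\mathcal P=\{2,3\}$, any $i\ge287$ suffices. There are $c>0$ and arbitrarily large pure contractible simplicial complexes $\Delta$ of dimension $i+1$ such that every spanning $i$-tree $\Upsilon$ satisfies*
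$$r_p(\tilde H_{i-1}(\Upsilon))+r_q(\tilde H_{i-1}(\Upsilon))\ge c\,|\Delta|\qquad\text{for all distinct }p,q\in\mathcal P .$$
*Here $|\Delta|$ is the number of faces.*

For these complexes $\partial_{i+1}^{\mathsf t}$ is surjective, so $K_i(\Delta)=\tilde H_i(\Delta)=0$. Yet every reduced Laplacian has determinant at least $4^{c|\Delta|}$. The complexes lie in the setting of [3], but the theorems of [3] and [8] apply to none of their spanning $i$-trees. Each tree gives the correct $p$-part for at most one $p\in\mathcal P$, so no bounded number of trees suffices in the gcd formula.

Call a pair $(K,G)$ of finite abelian groups *compatible* if, for every prime $p$, the numbers
$$e_k=r_{p^k}(G)-r_{p^k}(K)\qquad(k\ge1)$$
are nonnegative and every maximal run of consecutive nonzero terms has even sum.

**Theorem D.**

1. *The pair $(K,G_\Upsilon)$ is always compatible.*
2. *For each $i\ge2$, every compatible pair is $(K_i(\Delta),\operatorname{coker}L_\Upsilon)$ for a spanning $i$-tree of some $(i+1)$-dimensional CW complex that is rationally acyclic below its top dimension.*
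3. *For $i=2$, the complex can be taken pure and simplicial if only the $p$-parts for finitely many given primes are prescribed.*

For example, $K=\mathbb Z/p^3\oplus\mathbb Z/p$ never occurs with $G=\mathbb Z/p^4\oplus\mathbb Z/p^2$, although $K$ embeds in $G$ with square index.

## 2. Proof of Theorem A

Write $\partial=\partial_{i+1}$, and let $\pi:C_i\to\mathbb Z^\Theta$ be the coordinate projection. It is injective on $Z_i$, because $\Upsilon$ supports no nonzero $i$-cycle.

**Part 1.** The kernel in the statement is $\pi(Z_i)$. It has finite index because $E_\Upsilon$ is finite. Let the columns of $Z$ be the basis of $Z_i$ with $\pi Z=P$, and write $\partial=ZD$ with $D$ integral. Then
$$L=Z(DD^{\mathsf t})Z^{\mathsf t},\qquad L_\Upsilon=P(DD^{\mathsf t})P^{\mathsf t}.$$
Since $Z_i$ is a direct summand of $C_i$, the map $Z^{\mathsf t}$ is surjective. Hence $K_i(\Delta)\cong\operatorname{coker}DD^{\mathsf t}$. This proves part 1. It also shows that both groups in (1) have rank $\beta_i$.

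**Part 2.** For a lattice $\Lambda\subseteq\mathbb Z^s$, put
$$\Lambda^\#=\{v\in\Lambda\otimes\mathbb Q: v\cdot\Lambda\subseteq\mathbb Z\}.$$
The dot product induces a perfect pairing on the *discriminant group* $\Lambda^\#/\Lambda$.

We use the following observation from [4]. If an integer matrix $M$ has row lattice $\Lambda$, then $M$ maps $\Lambda\otimes\mathbb Q$ isomorphically onto its rational column space. It takes $\Lambda^\#$ onto the integer points of that space, and $\Lambda$ onto $\operatorname{im}MM^{\mathsf t}$. Therefore
$$\Lambda^\#/\Lambda\cong\operatorname{tor}\operatorname{coker}MM^{\mathsf t}.$$

Let $\Lambda$ and $\Lambda_\Upsilon$ be the row lattices of $\partial$ and $\pi\partial$. These matrices have the same kernel, so
$$\Lambda_\Upsilon\subseteq\Lambda\subseteq\Lambda^\#\subseteq\Lambda_\Upsilon^\# .$$
Since $C_i/Z_i$ is free, the observation gives
$$K\cong\Lambda^\#/\Lambda,\qquad G_\Upsilon\cong\Lambda_\Upsilon^\#/\Lambda_\Upsilon. \tag{2}$$

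Put $I=\Lambda/\Lambda_\Upsilon$. Then $I^\perp=\Lambda^\#/\Lambda_\Upsilon$ and $I^\perp/I\cong K$, as in the usual theory of overlattices [9].

Next, $H_i(\Delta,\Upsilon)=\mathbb Z^\Theta/\pi B_i$. It follows that
$$\operatorname{tor}H_i(\Delta,\Upsilon)=\pi\partial(\Lambda_\Upsilon^\#)/\pi B_i,\qquad \operatorname{tor}\tilde H_i(\Delta)=\partial(\Lambda^\#)/B_i .$$
Thus $A_\Upsilon\cong\Lambda_\Upsilon^\#/\Lambda^\#=G_\Upsilon/I^\perp$. Perfectness gives $|I|=|G_\Upsilon/I^\perp|$, and the order formula follows.

**Part 3.** If $p\nmid|A_\Upsilon|$, then $I$ and $G_\Upsilon/I^\perp$ have trivial $p$-parts, so the $p$-parts of $K$ and $G_\Upsilon$ agree. Otherwise those $p$-parts have different orders. ∎

## 3. Proof of Theorem B

Put $B=B_{i-1}(\Delta)$ and $r=\operatorname{rank}B$. For a set $F$ of $i$-cells, let $B(F)$ be the integer span of their boundaries. Let $\rho_p(F)$ be the dimension of the image of $B(F)$ in $B/pB$. Then $\rho_p$ is the rank function of a matroid of rank $r$.

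If $F$ is a basis of this matroid, then $|F|=r$ and $[B:B(F)]$ is finite and prime to $p$. So $F$ defines a spanning forest with $p\nmid|E_\Upsilon|$.

Since $K$ is a subquotient of every $G_\Upsilon$, we have $d_j(K)\mid d_j(G_\Upsilon)$. For each $p$, the forest just found gives equality of $p$-parts. This proves part 1.

For part 2 we need a common basis of $\rho_p$ and $\rho_q$. By Edmonds' matroid intersection theorem [5], the largest size of a common independent set is the minimum of $\rho_p(F_1)+\rho_q(F_2)$ over all partitions $F_1\sqcup F_2$ of the ground set. Suppose that some partition gives a value less than $r$.

Put $U=B(F_1)\cap B(F_2)$, $u=\operatorname{rank}U$ and $w=\min(p,q)$. Since $B(F_1)+B(F_2)=B$, we have
$$\operatorname{rank}B(F_1)+\operatorname{rank}B(F_2)=r+u,\qquad B/U\cong B/B(F_1)\oplus B/B(F_2).$$
Smith normal form gives $\rho_p(F)=\operatorname{rank}B(F)-r_p(\operatorname{tor}(B/B(F)))$. Therefore
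$$r_p(\operatorname{tor}(B/B(F_1)))+r_q(\operatorname{tor}(B/B(F_2)))\ge u+1,$$
and so
$$|\operatorname{tor}(B/U)|\ge w^{u+1}. \tag{3}$$

On the other hand, $U=\{\partial_i(z|_{F_1}):z\in Z_i\}$. As $\beta_i=0$, the space $U\otimes\mathbb Q$ is spanned by the vectors
$$v_\tau=\partial_i\big((\partial_{i+1}\tau)|_{F_1}\big),$$
where $\tau$ runs over the $(i+1)$-faces. If $\tau$ has $a$ facets in $F_1$, then $v_\tau$ has exactly $a(i+2-a)$ nonzero entries, all equal to $\pm1$. Its length is thus at most $(i+2)/2\le w$.

Let $U'\subseteq U$ be generated by $u$ independent vectors $v_\tau$. The order of $\operatorname{tor}(C_{i-1}/U')$ is the gcd of the maximal minors of the matrix they form. Hadamard's inequality gives
$$|\operatorname{tor}(B/U)|\le|\operatorname{tor}(B/U')|\le|\operatorname{tor}(C_{i-1}/U')|\le w^u .$$
This contradicts (3). ∎

## 4. Proof of Theorem C

We first build a set system that violates Edmonds' condition. We then encode it in an acyclic relative simplicial complex. Finally, we glue many copies of that complex so that the shared faces are negligible in number.

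### 4.1 A system of partitions

Let $m=|\mathcal P|$. For $p\in\mathcal P$, put $Y_p=\mathbb F_p^{a_p}$ and
$$\varepsilon_p=p^{-a_p}\binom{a_p+p-1}{p-1}.$$
Choose the integers $a_p\ge2$ so that $\varepsilon_p+\varepsilon_q<1$ whenever $p\ne q$.

Let $\mathcal H_p$ consist of $Y_p$ and the hyperplanes $\lambda^{-1}(1)$, where $\lambda$ runs over the nonzero linear forms on $Y_p$. Then $|\mathcal H_p|=|Y_p|$. The square incidence matrix $M_p$ of points against members of $\mathcal H_p$ has two classical properties.

* **It is invertible modulo every prime $\ell\ne p$.** Its columns span the indicators of all affine hyperplanes. Over $\overline{\mathbb F}_\ell$ they therefore span all characters of $Y_p$, and hence all functions.
* **Its rank modulo $p$ is at most $\varepsilon_p|Y_p|$.** The indicator of $\lambda^{-1}(1)$ is $1-(\lambda-1)^{p-1}$. So every column is a polynomial function of degree at most $p-1$.

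Put $Y=\prod_pY_p$ and $n=|Y|$. A *box* is a product $D=\prod_pD_p$ with all $D_p\in\mathcal H_p$. A *$p$-slice* is defined in the same way, except that its $p$-th factor is a single point. There are $n$ boxes, and $n$ slices for each $p$.

Let $\mathcal B$ be the labelled family consisting of all slices and all complements $Y\setminus D$ of boxes $D\ne Y$. Call its members *blocks*.

Let $X$ be the set of pairs $(p,D)$ with $p\in\mathcal P$ and $D$ a box, so $|X|=mn$. Each $x=(p,D)$ defines a partition $\Pi_x$ of $Y$ into blocks. It consists of the $p$-slices obtained by replacing $D_p$ by one of its points, together with $Y\setminus D$ if $D\ne Y$.

For a block $B$, put $X_B=\{x:B\in\Pi_x\}$. Then $1\le|X_B|\le n$, and the rectangles $X_B\times B$ partition $X\times Y$.

**Lemma 1.** *The sequence*
$$0\to\mathbb Z^X\xrightarrow{\ \alpha\ }\mathbb Ze_0\oplus\mathbb Z^{\mathcal B}\xrightarrow{\ \beta\ }\mathbb Z^Y\to0,$$
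*where $\alpha(x)=e_0-\sum_{B\in\Pi_x}e_B$, $\beta(e_0)=1_Y$ and $\beta(e_B)=1_B$, is exact.*

*Proof.* Clearly $\beta\alpha=0$. The ranks are $mn$, $(m+1)n$ and $n$. So it suffices to show that $\beta$ is surjective and $\alpha$ is injective modulo every prime $\ell$.

Take $p=\ell$ if $\ell\in\mathcal P$, and any $p\in\mathcal P$ otherwise. The indicators of the $p$-slices are the columns of $\mathrm{Id}\otimes\bigotimes_{q\ne p}M_q$, which is invertible modulo $\ell$. Thus $\beta$ is surjective.

Suppose that $\alpha(u)=0$ modulo $\ell$, where $u=(u_{p,D})$. The coordinates at the $p$-slices give $(M_p\otimes\mathrm{Id})(u_{p,D})_D=0$. Hence $u_{p,D}=0$ for $p\ne\ell$. If $\ell\in\mathcal P$, the coordinate at $Y\setminus D$ then gives $u_{\ell,D}=0$ for $D\ne Y$. Finally, the coordinate at $e_0$ gives $u_{\ell,Y}=0$. ∎

### 4.2 An acyclic relative complex

Fix $i\ge mn-1$. For $\mathcal P=\{2,3\}$ we may take $a_2=4$ and $a_3=2$, since $5/16+6/9<1$. Then $n=144$ and $mn-1=287$.

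For each block $B$, introduce a new vertex $v_B$. Let $S_B$ be the star graph with centre $v_B$ and leaf set $B$. Take a further set $W$ of $i+1-|X|$ vertices. For $J\subseteq X$ and $F\subseteq Y\sqcup\{v_B:B\in\mathcal B\}$, put
$$[J,F]=W\sqcup(X\setminus J)\sqcup F .$$
This simplex has dimension $i+|F|-|J|$. Let $Q$ be the family consisting of:

* the simplices $[x,\emptyset]$ for $x\in X$, the simplex $[\emptyset,\emptyset]$, and the simplices $[\emptyset,y]$ for $y\in Y$;
* for each block $B$, the family $Q_B$ of all $[J,F]$ with $\emptyset\ne J\subseteq X_B$ and $F$ a nonempty face of $S_B$.

Distinct blocks of one partition have disjoint stars. Hence no member of $Q_B$ is contained in a member of $Q_{B'}$ unless $B=B'$.

The family $Q$ is convex under inclusion. To see this, let $[J,F]\subseteq[J',F']$ be members of $Q$, so that $J\supseteq J'$ and $F\subseteq F'$.

* If $F$ and $J'$ are nonempty, both simplices lie in one $Q_B$, and so does the interval between them.
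* If $F=\emptyset\ne J'$, then $J=J'=\{x\}$, and the interval lies in some $Q_B\cup\{[x,\emptyset]\}$.
* If $J'=\emptyset\ne F$, then $F=F'=\{y\}$, and the interval lies in some $Q_B\cup\{[\emptyset,y]\}$.
* If both are empty, the interval lies in $\{[x,\emptyset],[\emptyset,\emptyset],[x,y],[\emptyset,y]\}\subseteq Q$ for some $x$ and $y$.

Let $\Sigma$ be the simplicial complex generated by $Q$. By convexity, $\Gamma=\Sigma\setminus Q$ is a subcomplex. The maximal faces of $\Sigma$ are
$$\tau_y=[\emptyset,y],\qquad c_{x,y}=[x,v_By]\qquad(x\in X,\ y\in Y),$$
where $B$ is the block of $\Pi_x$ containing $y$. Thus $\Sigma$ is pure of dimension $i+1$, with $f=n+|X|n$ facets, and $\dim\Gamma\le i$. Every member of $Q$ has at least $|X|-n\ge4$ vertices.

We orient simplices using the exterior algebra on the vertices. Let $\omega$ be the wedge of the vertices of $W\sqcup X$, and let $\iota_x$ denote contraction by $x$. For ordered $J=(x_1,\dots,x_j)$ and ordered $F$, orient $[J,F]$ as $\iota_{x_1}\cdots\iota_{x_j}(F\wedge\omega)$. Then in $C_*(\Sigma,\Gamma)$ we have
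$$\partial[J,F]=\sum_{x\in X\setminus J}[xJ,F]+(-1)^{|J|}[J,\partial F], \tag{4}$$
where terms outside $Q$ are zero.

**Lemma 2.** $H_*(\Sigma,\Gamma)=0$.

*Proof.* Filter the relative chain complex by $\mathcal F_0\subset\mathcal F_1\subset\mathcal F_2$. Here $\mathcal F_0$ is spanned by the $[x,\emptyset]$, the subcomplex $\mathcal F_1$ is spanned by all members of $Q$ except the $\tau_y$, and $\mathcal F_2$ is the whole complex. Then $\mathcal F_0=\mathbb Z^X$ lies in degree $i-1$, and $\mathcal F_2/\mathcal F_1=\mathbb Z^Y$ lies in degree $i+1$.

The quotient $\mathcal F_1/\mathcal F_0$ is the direct sum of $\mathbb Z[\emptyset,\emptyset]$ and the spans of the $Q_B$. By (4), the span of $Q_B$ is, up to a degree shift, the tensor product of two unaugmented complexes: the cochain complex of the simplex on $X_B$, and the chain complex of $S_B$. Both spaces are contractible. So the homology of $\mathcal F_1/\mathcal F_0$ is concentrated in degree $i$ and is free on
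$$e_0=[\emptyset,\emptyset],\qquad e_B=\sum_{x\in X_B}[x,v].$$
Here $v$ is any vertex of $S_B$, and the class $e_B$ does not depend on $v$.

As in cellular homology, $H_*(\Sigma,\Gamma)$ is now the homology of the complex of connecting maps
$$\mathbb Z^Y\to\mathbb Ze_0\oplus\mathbb Z^{\mathcal B}\to\mathbb Z^X .$$
By (4), these maps are
$$y\mapsto e_0+\sum_{B\ni y}e_B,\qquad e_0\mapsto\sum_{x\in X}x,\qquad e_B\mapsto-\sum_{x\in X_B}x .$$
This is the dual of the split exact sequence of Lemma 1. ∎

For a set $R$ of $i$-faces in $Q$, let $\operatorname{rk}_pR$ be the rank modulo $p$ of the corresponding rows of $\partial_{i+1}$.

**Lemma 3.** *For distinct $p,q\in\mathcal P$, the $i$-faces in $Q$ have a partition $R_1\sqcup R_2$ with $\operatorname{rk}_pR_1+\operatorname{rk}_qR_2\le f-1$.*

*Proof.* The row of $[\emptyset,\emptyset]$ is $\sum_{y\in Y}\tau_y$. The $i$-faces in $Q_B$ have the forms $[x,y]$, $[x,v_B]$ and $[x'x,v_By]$. By (4), their rows are respectively
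$$\tau_y-c_{x,y},\qquad\sum_{y\in B}c_{x,y},\qquad c_{x,y}-c_{x',y}.$$
All of these lie in the integer span of $\sum_{y\in B}\tau_y$ and the vectors $\tau_y-c_{x,y}$ with $(x,y)\in X_B\times B$.

Let $R_2$ consist of the $i$-faces in those $Q_B$ for which $B$ is a $p$-slice, and let $R_1$ be the rest.

The vector $1_Y$ and the indicators of all blocks other than $p$-slices lie in the image of $M_p\otimes\mathrm{Id}$. Their rank modulo $p$ is therefore at most $\varepsilon_pn$. Likewise, the indicators of the $p$-slices lie in the image of $M_q\otimes\mathrm{Id}$, so their rank modulo $q$ is at most $\varepsilon_qn$. Hence
$$\operatorname{rk}_pR_1+\operatorname{rk}_qR_2\le\sum_B|X_B||B|+(\varepsilon_p+\varepsilon_q)n<|X|n+n=f.\qquad∎$$

### 4.3 Gluing

Gluing many copies of a relative counterexample is an idea from [1]. That construction needs $\Gamma$ to be an induced subcomplex, which ours is not. We use a different gluing, modelled on the secret-sharing scheme of [7].

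Let $\gamma_1,\dots,\gamma_k$ be the maximal faces of $\Gamma$. For $\sigma\in\Sigma$, put $\kappa(\sigma)=\{j:\sigma\not\subseteq\gamma_j\}$. Then $\kappa(\sigma)=\bigcup_{v\in\sigma}\kappa(v)$, and $\kappa(\sigma)=\{1,\dots,k\}$ exactly when $\sigma\in Q$.

For a positive integer $N$ and $t\in\{1,\dots,N\}^k$, define
$$\phi_t(\sigma)=\{(v,t|_{\kappa(v)}):v\in\sigma\}.$$
Put $\Sigma_N=\bigcup_t\phi_t(\Sigma)$ and $\Gamma_N=\bigcup_t\phi_t(\Gamma)$. These are simplicial complexes.

Knowing the face $\phi_t(\sigma)$ is equivalent to knowing $\sigma$ and $t|_{\kappa(\sigma)}$. This has two consequences. Implied constants below are independent of $N$.

* The complex $\Gamma_N$ has $O(N^{k-1})$ faces.
* The family $\Sigma_N\setminus\Gamma_N$ is the disjoint union of the $N^k$ copies $\phi_t(Q)$. Any face containing a member of $\phi_t(Q)$ belongs to that same copy.

Form a cone over $\Gamma_N$. Along each of its maximal faces of dimension less than $i+1$, attach an $(i+1)$-simplex using new vertices. The result $\Omega$ is contractible and pure of dimension $i+1$, and it has $O(N^{k-1})$ faces.

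Put $\Delta=\Omega\cup\Sigma_N$. It is pure of dimension $i+1$, and $N^k\le|\Delta|=O(N^k)$. The complex $C_*(\Delta,\Omega)$ is a direct sum of copies of $C_*(\Sigma,\Gamma)$, so $\Delta$ is acyclic by Lemma 2. Also $\Delta$ has the same $2$-skeleton as $\Omega$, so it is simply connected. Hence $\Delta$ is contractible.

Let $\Upsilon$ be any spanning $i$-tree of $\Delta$. By acyclicity, $|\Theta|$ equals the number of facets of $\Delta$, so $|\Theta|\ge fN^k$. The $\Theta$-rows of $\partial_{i+1}$ form a square matrix $M$ with
$$\operatorname{coker}M=H_i(\Delta,\Upsilon)\cong\tilde H_{i-1}(\Upsilon).$$

Given distinct $p,q\in\mathcal P$, take $R_1,R_2$ from Lemma 3. Split $\Theta=\Theta_0\sqcup\Theta_1\sqcup\Theta_2$ according to whether a face lies in $\Omega$, in a copy of $R_1$, or in a copy of $R_2$. Then
$$\operatorname{rk}_pM\le N^k\operatorname{rk}_pR_1+|\Theta_2|+|\Theta_0|,$$
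$$\operatorname{rk}_qM\le N^k\operatorname{rk}_qR_2+|\Theta_1|+|\Theta_0| .$$
Consequently
$$\begin{aligned}
r_p(\operatorname{coker}M)+r_q(\operatorname{coker}M)&=2|\Theta|-\operatorname{rk}_pM-\operatorname{rk}_qM\\
&\ge|\Theta|-(f-1)N^k-|\Theta_0|\\
&\ge N^k-O(N^{k-1}).
\end{aligned}$$
For large $N$ this is at least $c|\Delta|$, with $c>0$ independent of $N$, $\Upsilon$, $p$ and $q$. ∎

## 5. Proof of Theorem D

### 5.1 Necessity

By Theorem A, it suffices to show that $(I^\perp/I,G)$ is compatible whenever $G$ is a finite abelian $p$-group with a perfect symmetric pairing and $I\subseteq I^\perp$. We use the standard splitting of such pairings into blocks of rank one and two [10]. Reductions by cyclic isotropic subgroups are also studied in [6].

First let $I$ be generated by an element $x$ of order $p$. Write $x=p^{h-1}y$ with $h$ maximal, so that $y$ has order $p^h$. Since $x\notin p^hG=(G[p^h])^\perp$, there is $z$ with $p^hz=0$ and $\langle x,z\rangle\ne0$. Let $\delta_h$ denote the sequence with $1$ in position $h$ and $0$ elsewhere.

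*Case 1: $\langle x,y\rangle\ne0$.* Then $\langle y,y\rangle$ has order $p^h$, so $y$ generates an orthogonal summand $\mathbb Z/p^h$. Also $h\ge2$, because $\langle x,x\rangle=0$. Passing to $I^\perp/I$ replaces this summand by $\mathbb Z/p^{h-2}$. Thus $(e_k)=\delta_{h-1}+\delta_h$.

*Case 2: $\langle x,y\rangle=0$.* The Gram matrix of $y,z$ has the form
$$p^{-h}\begin{pmatrix}pa&u\\u&b\end{pmatrix},\qquad p\nmid u .$$
The integer matrix here is invertible modulo $p$, so $y$ and $z$ generate an orthogonal summand $(\mathbb Z/p^h)^2$. Its intersection with $I^\perp$ is generated by $y$ and $pz$. Passing to $I^\perp/I$ replaces the summand by $(\mathbb Z/p^{h-1})^2$. Thus $(e_k)=2\delta_h$.

For general $I\ne0$, choose $I_1\subseteq I$ of order $p$, and apply induction to the isotropic subgroup $I/I_1$ of $I_1^\perp/I_1$. This writes $(e_k)$ as a sum of sequences $\delta_{h-1}+\delta_h$ and $2\delta_h$. Each of them is supported within one run and contributes $2$ to its sum. This proves part 1.

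### 5.2 Realization by lattices

**Lemma 4.** *If $(K,G)$ is compatible, there are lattices $\Lambda_0\subseteq\Lambda\subseteq\mathbb Z^s$ of equal rank with discriminant groups $G$ and $K$, respectively.*

*Proof.* By taking orthogonal sums, we may assume that $K$ and $G$ are $p$-groups. We work first over the $p$-adic integers $\mathbb Z_p$. Write $\langle a\rangle$ for the rank-one lattice with Gram matrix $(a)$.

Put $\eta=1$ if $p=2$, and $\eta=-1$ otherwise. There are integers $a,b$ with $a^2+\eta b^2=p$. We have finite-index embeddings
$$\langle\pm p^h\rangle\subset\langle\pm p^{h-2}\rangle,\qquad
\langle p^h\rangle\perp\langle\eta p^h\rangle\subset\langle p^{h-1}\rangle\perp\langle\eta p^{h-1}\rangle. \tag{5}$$
The first is multiplication by $p$. The second is given by the vectors $(a,b)$ and $(-\eta b,a)$.

Let $o_h\in\{0,1\}$ be the parity of $\sum_{k\ge h}e_k$. Compatibility gives $o_1=0$, and $o_h=o_{h+1}=0$ whenever $e_h=0$. Hence
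$$u_h=(e_h-o_h-o_{h+1})/2$$
is a nonnegative integer. Let $m_h(G)$ be the number of cyclic factors of $G$ of order $p^h$.

Start with $m_h(G)$ summands $\langle\pm p^h\rangle$ at each *level* $h$, with signs still to be chosen. Process the levels $h\ge1$ from the top down. At level $h$, use (5) to move $u_h$ pairs down one level and $o_h$ single summands down two levels.

Since $m_h(G)-m_h(K)=e_h-e_{h+1}$, the number of summands present when we reach level $h$ is
$$m_h(G)+2u_{h+1}+o_{h+2}=m_h(K)+2u_h+o_h .$$
So there are enough summands to move, and exactly $m_h(K)$ remain.

For $p=2$, take all signs positive. For odd $p$, the summands arriving at level $h$ form pairs of opposite sign, with at most one extra summand. Choose the signs of those starting at level $h$ so that the total numbers of positive and negative summands at that level differ by at most one. The required $u_h$ pairs of opposite sign then exist.

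We obtain $\mathbb Z_p$-lattices $M_0\subseteq M$ with discriminant groups $G$ and $K$. Here $M$ is an orthogonal sum of lattices $\langle\pm p^h\rangle$ with $h\ge0$, and negative signs occur only for odd $p$.

For each such summand, we now find a sublattice of a standard integer lattice that has determinant $p^h$ and whose $p$-adic completion is that summand plus a unimodular orthogonal summand. Recall that for odd $p$, every unit congruent to $1$ modulo $p$ is a square.

* For $\langle p^h\rangle$, take the span of the all-ones vector in $\mathbb Z^{p^h}$.
* For $\langle-1\rangle$, take $\mathbb Z^{p-1}$. Its all-ones vector has unit norm $-(1-p)$, so it splits off over $\mathbb Z_p$.
* For $\langle-g\rangle$ with $g=p^h>1$, take the sum-zero lattice in $\mathbb Z^g$, which has determinant $g$. It contains, with index $g-1$, the orthogonal sum of the sum-zero lattice in $\mathbb Z^{g-1}$ and the span of $(1,\dots,1,1-g)$. The former has determinant $g-1$, and the latter vector has norm $-g(1-g)$.

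Let $\Lambda$ be the orthogonal sum of these lattices. Then $\Lambda\otimes\mathbb Z_p=M\perp U$ with $U$ unimodular. Put $\Lambda_0=\Lambda\cap(M_0\perp U)$. It has $p$-power index in $\Lambda$, and its completion is $M_0\perp U$. Both determinants are powers of $p$, so the discriminant groups are as required. ∎

Let the rows of an $r\times s$ matrix $D$ be a basis of $\Lambda$. Choose a square integer matrix $P$ such that the rows of $PD$ are a basis of $\Lambda_0$. We may increase $r$ and $s$ by adding orthogonal summands $\mathbb Z$ to both lattices. This changes neither the discriminant groups nor $\operatorname{coker}P$.

### 5.3 Realization by CW complexes

Form $\Upsilon$ by attaching $r$ cells of dimension $i$ to a wedge of $r$ spheres $S^{i-1}$, with boundary matrix $P$. Fill these spheres with $r$ further $i$-cells, oriented so that $\partial_i=(P\ \ {-\mathrm{Id}})$.

The resulting complex is $(i-1)$-connected. By the Hurewicz theorem, we can attach $(i+1)$-cells with boundary matrix
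$$\partial_{i+1}=\begin{pmatrix}D\\PD\end{pmatrix}.$$
Call the result $\Delta$. The group $\tilde H_i(\Delta)\cong\operatorname{coker}D$ is finite, and $\Upsilon$ is a spanning tree. The rows of $\partial_{i+1}$ span $\Lambda$, and its $\Theta$-rows span $\Lambda_0$. Part 2 follows from (2).

### 5.4 Realization by simplicial complexes

Choose a connected two-dimensional simplicial complex $V$ with $H_2(V)=0$ and $H_1(V)\cong\operatorname{coker}P$. By subdividing $V$ and increasing $r$, we may assume that $V$ has exactly $r$ triangles.

Let $W$ be the union of $V$ and a cone over its $1$-skeleton. Then $W$ is simply connected. Let $\Theta_0$ consist of the cones over the edges outside a fixed spanning tree of the graph of $V$.

The projection $Z_2(W)\to\mathbb Z^{\Theta_0}$ is isomorphic to $\partial_2:C_2(V)\to Z_1(V)$. By Smith normal form, it has matrix $P$ in suitable bases. In these bases the columns of $D$ define cycles $\zeta_1,\dots,\zeta_s\in Z_2(W)$. Written in triangle coordinates, the matrix $(\zeta_1\cdots\zeta_s)$ has row lattice $\Lambda$, and its $\Theta_0$-rows are a basis of $\Lambda_0$.

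**Attaching one cell.** By the Hurewicz and simplicial approximation theorems, $\zeta_j$ is represented by a simplicial map $S\to W$, where $S$ is an iterated barycentric subdivision of the boundary of a tetrahedron. Attach the simplicial mapping cylinder of this map, which collapses to $W$ [11], and then a cone over $S$. The third homology relative to $W$ is generated by a chain $z_j$ with $\partial z_j=\zeta_j$.

After one open tetrahedron $\tau$ is removed, the cone collapses to $S$, because $S$ minus an open triangle is collapsible. So the new tetrahedra can be ordered, starting with $\tau$, in such a way that:

> (∗) Each tetrahedron except the first has a triangle, not in $W$, that lies in no later tetrahedron.

Choose one such triangle for each. The rows of the chosen triangles are orthogonal to $z_j$. On the tetrahedra other than the first, they form a triangular matrix with diagonal entries $\pm1$. Hence they are a basis of the lattice orthogonal to $z_j$ in the span of the new tetrahedra. It also follows that the primitive vector $z_j$ has coefficient $\pm1$ on $\tau$.

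**Equalizing the norms.** Subdivide $\tau$ without changing its boundary. A stellar subdivision of a tetrahedron adds three tetrahedra, and a stellar subdivision of an interior triangle adds four. So $z_j\cdot z_j$ can be increased by any sufficiently large integer.

Property (∗) persists: list the pieces of $\tau$ first, so that each piece after the first shares a triangle with an earlier one. We can therefore attach cells for all $j$, disjoint outside $W$, so that all the norms $z_j\cdot z_j$ equal one integer $\mu$ coprime to the given primes.

**Computing the groups.** Call the resulting complex $\Delta$. It is simply connected, and $H_2(\Delta)\cong\operatorname{coker}D$ is finite. Let $\Theta$ consist of $\Theta_0$ and all triangles chosen using (∗). The map
$$\psi:C_3(\Delta)\to\mathbb Z^s,\qquad c\mapsto(c\cdot z_j)_j,$$
is surjective, and the rows of the chosen triangles are a basis of its kernel. It sends the row of any triangle $\sigma$ to $(\zeta_j(\sigma))_j$.

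Thus the row lattice of $\partial_3$ is $\psi^{-1}(\Lambda)$, and the $\Theta$-rows are a basis of $\psi^{-1}(\Lambda_0)$. In particular $\Theta$ indexes a rational row basis of $\partial_3$. Since $\beta_2=0$, its complement defines a spanning $2$-tree.

For $p\nmid\mu$ there is an orthogonal decomposition
$$C_3(\Delta)\otimes\mathbb Z_p=(\ker\psi\otimes\mathbb Z_p)\perp\bigoplus_j\mathbb Z_pz_j .$$
The first summand is unimodular. The map $\psi$ identifies the second with $\mathbb Z_p^s$, with the standard form scaled by the unit $1/\mu$. So the discriminant groups of $\psi^{-1}(\Lambda)$ and $\psi^{-1}(\Lambda_0)$ have the same $p$-parts as $K$ and $G$.

Finally, make $\Delta$ pure by attaching a tetrahedron, using new vertices, along each maximal face of smaller dimension. Put one new triangle of each such tetrahedron into $\Theta$. Each attachment preserves the homotopy type and adds an orthogonal summand $\mathbb Z$ to both lattices. Part 3 now follows from (2). ∎

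## 6. Two remaining questions

1. What is the least $i$ for which some contractible simplicial complex has no torsion-free spanning $i$-tree? By Theorem C it lies between $2$ and $287$. Theorem B shows that an obstruction for $i=2$ would have to involve at least three primes.
2. Which compatible pairs are realized by simplicial complexes at all primes simultaneously? Theorem D shows that no further condition can be detected on a finite set of primes.
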